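\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\br}{\boldsymbol r}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}

\title{\bf\large Tensor networks with the optimal bond-dimension exponent\\ for non-Abelian gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The armillary sphere formulation removes the matrix indices from the tensor network of a non-Abelian gauge theory, but the representation label of each plaquette still runs around a closed loop. For a semisimple group of dimension $D$ and rank $\ell$ in $d\geq3$ dimensions, with highest weights cut off at length $J$, its bond dimension grows as $J^{(d-2)D+(d-1)\ell}$. By compressing the representation loops, we construct a network with exactly the same partition function and bond dimension $J^{(d-2)D+o(1)}$. For four-dimensional SU(3), the exponent falls from 22 to 16. We prove that no exact formulation has a smaller exponent, and that both statements persist with dynamical fermions. For the pure gauge theory we also bound the cutoff needed for a given accuracy in the free energy density, at every coupling and uniformly in the volume.
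\end{abstract}

\tableofcontents

\section{Introduction}

The tensor renormalization group evaluates lattice partition functions without importance sampling, which makes it attractive for theories with a sign problem \cite{LN,Xie,ATRG}. Its cost is a high power of the bond dimension $\chi$. For non-Abelian gauge fields in three and four dimensions, $\chi$ is large already for the initial tensor, and the treatment of these fields remains a central obstacle on the way to QCD \cite{Akiyama}.

The initial tensor can be built by sampling the group \cite{FKM,KT} or by character expansion \cite{Liu,Hirasawa}. In the second approach, Yosprakob \cite{Y} showed that in any dimension the matrix indices can be contracted within a closed network around each site, the armillary sphere. The outcome is a tensor network form of the spin foam representation \cite{OP}. It has since been applied to SU(2) and SU(3) in three dimensions, with up to three representations per plaquette \cite{YO}. Networks without color indices are also known for the strong-coupling expansion of staggered QCD \cite{GU,SBLW}.

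This leaves open how small an exact network can be. The armillary network has a second family of loops, since each plaquette label is carried by all four bonds around the plaquette. Loop redundancies can be reduced numerically \cite{Gilt,Dz}, and an index needs to be copied only along a tree \cite{NS}. We are not aware, however, of a determination of the minimal growth of $\chi$ with the cutoff.

In this paper we determine it. Let $G$ be a compact connected semisimple group of dimension $D$ and rank $\ell$, let $d\geq3$, and let $Z_J$ be the Wilson partition function with highest weights cut off at length $J\geq2$. Our main result is that the smallest bond dimension of a network for $Z_J$, with one tensor per site, obeys
\begin{equation}
 c\,J^{(d-2)D}\;\leq\;\chi_{\min}\;\leq\;J^{(d-2)D}\,e^{C\sqrt{\log J}} .
 \label{eq:main}
\end{equation}
Throughout, $c$ and $C$ are positive constants that may change from line to line and, for the Wilson theory, depend only on $G$ and $d$. The upper bound comes from an explicit, volume-independent tensor and holds at every coupling. The lower bound holds at any fixed coupling once $J$ is large enough, and at any fixed $J$ for all but isolated couplings. If $Z_J$ may instead be obtained as a limit of networks of fixed bond dimension, the lower bound is unchanged and the exponential in \eqref{eq:main} can be replaced by a constant. Table \ref{tab} compares the exponents.

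\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
 & with matrix indices & armillary \cite{Y} & this work\\
\hline
general & $(d-1)D$ & $(d-2)D+(d-1)\ell$ & $(d-2)D$\\
SU(2), $d=3$ & 6 & 5 & 3\\
SU(2), $d=4$ & 9 & 9 & 6\\
SU(3), $d=3$ & 16 & 12 & 8\\
SU(3), $d=4$ & 24 & 22 & 16\\
\hline
\end{tabular}
\caption{The limit of $\log\chi/\log J$ at large $J$. The last column is optimal.}
\label{tab}
\end{table}

The compression rests on a known fact: the equality of $K$-valued labels around a cycle can be enforced with about $\sqrt K$ values per edge. Its exact form goes back to Behrend and to Ruzsa and Szemer\'edi \cite{Behrend,RS}, and was used for equality testing by Alon, Efremenko and Sudakov \cite{AES}. Its limiting form is due to Strassen \cite{Strassen} and to Vrana and Christandl \cite{VC}. The closest application is that of Christandl, Lucia, Vrana and Werner \cite{CLVW}, who used the limiting form for two-dimensional states with GHZ states on the plaquettes. Our contribution is to combine this device with the armillary sphere, and to show that the combination reaches the dimension of the physical Hilbert space in exponent.

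Section \ref{sec:form} sets up the armillary network and finds its bond dimension. In section \ref{sec:loops} we encode the representation loops, build the compressed tensor and prove the lower bound. We then estimate the truncation error and treat other actions, fermions and U($N$). Section \ref{sec:summary} summarizes the results and their limitations.

\section{Tensor network formulation with a cutoff}
\label{sec:form}

Take $G\subset\mathrm U(N)$ and a periodic hypercubic lattice with $V$ sites and $N_p=Vd(d-1)/2$ plaquettes. With $P_p$ the plaquette variable, $\beta>0$ and normalized Haar measures,
\begin{equation}
 Z=\int DU\prod_p w(P_p),\qquad
 w(P)=e^{\beta(\re\tr P-N)}=\sum_r f_r\tr_rP .
\end{equation}
Here $r$ runs over the irreps, with dimension $d_r$ and highest weight $\lambda_r$. In the series
\begin{equation}
 w(P)=e^{-\beta N}\sum_{k\geq0}\frac{(\beta/2)^k}{k!}\,(\tr P+\tr P^{-1})^k ,
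 \label{eq:taylor}
\end{equation}
each power is a character, and each irrep occurs in some power because the defining representation is faithful. Hence all $f_r$ are positive, and $\sum_rd_rf_r=w(1)=1$.

We fix an invariant Euclidean norm on the Lie algebra such that the longest weight of the defining representation has length one. The truncated theory is
\begin{equation}
 Z_J=\int DU\prod_pw_J(P_p),\qquad w_J=\sum_{r\in R_J}f_r\tr_r,\qquad R_J=\{r:|\lambda_r|\leq J\}.
\end{equation}
For SU(2) it keeps the spins with $2j\leq J$. The set $R_J$ is closed under conjugation, and we write $K=|R_J|$.

We need three standard facts about representations \cite{Knapp,PRV}. The symbol $\asymp$ means equality up to constant factors.
\begin{enumerate}
\item[(a)] The weights of $r$ have length at most $|\lambda_r|$. Thus $\|U^r-1\|\leq|\lambda_r|\rho$ for $U$ in the ball $B_\rho=\{e^X:|X|\leq\rho\}$, whose Haar volume is $\asymp\rho^D$ for $\rho\leq1$. Also, the highest weights in $r\otimes\bar r'$ have length at most $|\lambda_r|+|\lambda_{r'}|$.
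\item[(b)] Let $n_+=(D-\ell)/2$ be the number of positive roots. By the Weyl dimension formula, $d_r\leq C(1+|\lambda_r|)^{n_+}$ and $\sum_{r\in R_J}d_r^{\,k}\asymp J^{\ell+kn_+}$ for $k=0,1,2$. In particular $K\asymp J^\ell$.
\item[(c)] For any representation $W$, the multiplicity of $r'$ in $r\otimes W$ is at most the multiplicity of the weight $\lambda_{r'}-\lambda_r$ in $W$. The multiplicity of a weight $\omega$ in $r$ is at most the number of ways to write $\lambda_r-\omega$ as a sum of positive roots.
\end{enumerate}

A network with matrix indices is obtained by integrating $U_{n,1},\dots,U_{n,d}$ at the site $n$. The bond $(n,\mu)$ then labels one matrix element of each $U_{n+\hat\mu,\nu}$ with $\nu\neq\mu$, so its dimension is $(\sum_{r\in R_J}d_r^2)^{d-1}\asymp J^{(d-1)D}$.

We now recall the reduction of Ref.~\cite{Y}. Each link is a side of
\begin{equation}
 q=2(d-1)
\end{equation}
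plaquettes, with labels $\br=(r_1,\dots,r_q)$. Let $W_{\br}$ be the tensor product of these irreps, conjugated for the sides that run against the link. The link integral is the projector onto its invariant subspace,
\begin{equation}
 \int dU\,W_{\br}(U)=\sum_{\iota=1}^{m(\br)}v_{\br\iota}\,v_{\br\iota}^\dagger ,
 \label{eq:proj}
\end{equation}
where the $v_{\br\iota}$ are an orthonormal basis of that subspace. They play the role of the vertex tensors of Ref.~\cite{Y}. The indices of $v$ belong to the initial site of the link and those of $v^\dagger$ to the final site.

At a site, each of the $2d(d-1)$ plaquette corners $c$ joins two such indices. Contracting them all, with a factor $f_{r_c}^{1/4}$ per corner, gives the armillary tensor $A(\{r_c\};\{\iota_l\})$, where $l$ runs over the $2d$ links at the site. We set $A=0$ whenever some $\iota_l$ exceeds the corresponding $m(\br)$. Then
\begin{equation}
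 Z_J=\sum_{\{r_p\}}\sum_{\{\iota_l\}}\prod_nA_n ,
 \label{eq:arm}
\end{equation}
where all four corners of $p$ carry the label $r_p\in R_J$. The bond index of the armillary network is the pair $(\br,\iota)$.

To count these pairs, we first bound $m(\br)$. In a decomposition of $\lambda_r-\omega$ into positive roots, every coefficient is at most $CJ$, and the coefficients of the $n_+-\ell$ non-simple roots determine the others. By (c), weight multiplicities in $r\in R_J$ are therefore at most $CJ^{n_+-\ell}$. Up to conjugations, $m(\br)$ is the multiplicity of $\bar r_q$ in $r_1\otimes(r_2\otimes\cdots\otimes r_{q-1})$. Using (c) again,
\begin{equation}
 m(\br)\leq CJ^{n_+-\ell}\,d_{r_3}\cdots d_{r_{q-1}}\leq CJ^{(q-2)n_+-\ell}=CJ^{(d-2)D-q\ell/2}.
 \label{eq:m}
\end{equation}
It follows that
\begin{equation}
 \chi_{\rm arm}=\sum_{\br}m(\br)=\int dU\,\Big|\sum_{r\in R_J}\tr_rU\Big|^q\asymp J^{(d-2)D+(d-1)\ell}.
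 \label{eq:chiarm}
\end{equation}
The upper estimate is $K^q$ times \eqref{eq:m}. For the lower estimate, restrict the integral to $B_{1/(2J)}$, where $\re\tr_rU\geq d_r/2$ by (a). By (b) this gives $cJ^{q(\ell+n_+)-D}$, which is the same power.

A singular value decomposition on a leg cannot lower $\chi_{\rm arm}$ without error. To see this, make trivial all plaquettes at a site that do not extend in the direction $\mu$. Each transverse link then only joins two equal representations, and $A$ becomes a diagonal matrix between the legs $+\mu$ and $-\mu$. Its entries have modulus $\prod_{i=1}^q(f_{r_i}/d_{r_i})^{1/2}\neq0$, so every leg has full rank. Any exact compression must act on several bonds together.

\section{Representation loops in higher dimensions}
\label{sec:loops}

\subsection{Encoding of a loop label}
\label{sec:code}

Consider a loop with $L\geq4$ corners, where side $a$ joins the corners $a$ and $a+1$ modulo $L$. For a plaquette $L=4$. We give each corner its own label $r_a\in R_J$ and let side $a$ compare only a \emph{message} $\gamma_a(r)$ computed from the label. We call the maps $\gamma_1,\dots,\gamma_L$ a \emph{faithful encoding} if
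\begin{equation}
 \gamma_a(r_a)=\gamma_a(r_{a+1})\ \text{ for all }a
 \quad\Longrightarrow\quad r_1=\dots=r_L .
 \label{eq:faithful}
\end{equation}
The armillary network corresponds to $\gamma_a(r)=r$. The following variant of the constructions in Refs.~\cite{AES,VC} gives much shorter messages, and yields the exact and the limiting form from one identity.

Choose an integer $k\geq1$ and put $b=\lceil K^{1/(2k)}\rceil$. Assign to the labels, in any way, distinct pairs $z=(x,y)$ of vectors in $\{0,\dots,b-1\}^k$. Define
\begin{equation}
\begin{aligned}
 h_a(z)&=x+(a-2)y, & \varphi_a(z)&=2x\cdot y-(L-1-a)|y|^2 \qquad(1\leq a<L),\\
 h_L(z)&=y, & \varphi_L(z)&=\varphi_0(z)=0,
\end{aligned}
\end{equation}
and, for corner values $z_1,\dots,z_L$,
\begin{equation}
 Q=\sum_{a=1}^L\big[\varphi_a(z_a)-\varphi_a(z_{a+1})\big]
  =\sum_{a=1}^L\big[\varphi_a(z_a)-\varphi_{a-1}(z_a)\big].
 \label{eq:Qdef}
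\end{equation}
Suppose that $h_a(z_a)=h_a(z_{a+1})$ on every side. The last side gives $y_L=y_1$. The others give $x_{a+1}-x_a=(a-2)(y_a-y_{a+1})$, and summing these,
\begin{equation}
 x_L-x_1=\sum_{a=2}^{L-1}(y_a-y_1).
\end{equation}
The second form of \eqref{eq:Qdef} now becomes a sum of squares,
\begin{equation}
 Q=\sum_{a=2}^{L-1}\big(|y_a|^2-|y_1|^2\big)-2y_1\cdot(x_L-x_1)=\sum_{a=2}^{L-1}|y_a-y_1|^2 .
 \label{eq:Q}
\end{equation}
If $Q=0$, all $y_a$ coincide, and then so do all $x_a$. Thus, once the $h_a$ match, $Q$ is zero for equal labels and a positive integer otherwise.

If the $\varphi_a$ also match on every side, the first form of \eqref{eq:Qdef} gives $Q=0$. The encoding
\begin{equation}
 \gamma_a=(h_a,\varphi_a)
 \label{eq:code}
\end{equation}
is therefore faithful. Each component of $h_a$ takes at most $(L-2)b$ values, and $\varphi_a$ takes at most $Lkb^2$ values. Since $b\leq2K^{1/(2k)}$, the number $\sigma$ of messages on any side satisfies $\sigma\leq4Lk\,(2L-4)^kK^{1/2+1/k}$. At fixed $L$, the choice $k=\lceil\sqrt{\log K}\,\rceil$ gives
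\begin{equation}
 \sigma\leq K^{1/2}e^{C\sqrt{\log K}} .
 \label{eq:sigma}
\end{equation}

\subsection{The compressed armillary tensor}
\label{sec:tensor}

Number the corners of the plaquettes in a translation-invariant way and fix a faithful encoding. The new bond index is $(\bs,\iota)$, where $\bs=(s_1,\dots,s_q)$ lists the messages of the $q$ sides lying on the link, and
\begin{equation}
 1\leq\iota\leq\hat m(\bs)\equiv\max\{m(\br):\ \br\text{ has messages }\bs\}.
\end{equation}
Thus $\iota$ is only a serial number, shared by all $\br$ with the same messages.

Each message on the $2d$ bonds at a site belongs to exactly one corner at that site. For a corner $c$ at position $a(c)$ in its plaquette, let $s_c^-$ and $s_c^+$ be the messages on the sides $a(c)-1$ and $a(c)$. We define the site tensor
\begin{equation}
 T_{\{\bs_l,\iota_l\}}=\sum_{\{r_c\}}A(\{r_c\};\{\iota_l\})
 \prod_c\delta\big(s_c^-,\gamma_{a(c)-1}(r_c)\big)\,\delta\big(s_c^+,\gamma_{a(c)}(r_c)\big).
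 \label{eq:T}
\end{equation}
In the network of these tensors, the four corners of a plaquette are summed independently. Summing over the messages imposes the left-hand side of \eqref{eq:faithful}, so only terms with four equal labels survive, each exactly once. In such a term the two ends of every link have the same $\br$, and $\iota$ refers to the same vector $v_{\br\iota}$ at both ends. Terms with $\iota>m(\br)$ vanish. What remains is \eqref{eq:arm}, so that
\begin{equation}
 Z_J=\tr\prod_nT_n
\end{equation}
exactly, on every periodic lattice. The bond dimension is
\begin{equation}
 \chi=\sum_{\bs}\hat m(\bs)\leq\min\Big(\chi_{\rm arm},\ \sigma^q\max_{\br}m(\br)\Big).
 \label{eq:chi}
\end{equation}
For the encoding \eqref{eq:code}, we have $\sigma^q\leq J^{q\ell/2}e^{C\sqrt{\log J}}$. Combining this with \eqref{eq:m},
\begin{equation}
 \chi\leq J^{(d-2)D}e^{C\sqrt{\log J}} ,
 \label{eq:upper}
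\end{equation}
which is the upper bound in \eqref{eq:main}.

The last factor can be traded for a parameter. Take $k=1$ and use $h_a$ alone as the message. For $t\neq0$, define $T(t)$ by inserting in \eqref{eq:T} the factor $t^{\varphi_a(z)-\varphi_{a-1}(z)}$ for each corner, where $a=a(c)$ and $z$ encodes $r_c$. Each side has at most $2\lceil\sqrt K\,\rceil$ messages, so the bond dimension of $T(t)$ is
\begin{equation}
 \chi\leq CJ^{(d-2)D}.
 \label{eq:border}
\end{equation}
By \eqref{eq:Qdef}, the inserted factors multiply to $t^Q$ on each plaquette, and $0\leq Q\leq2(b-1)^2<2K$ by \eqref{eq:Q}. Hence $Z_J(t)=\tr\prod_nT_n(t)$ is a polynomial of degree less than $M=2KN_p$. Its constant term consists of the configurations with equal labels around every plaquette. Therefore
\begin{equation}
 Z_J=\lim_{t\to0}Z_J(t)=\frac1M\sum_{j=1}^{M}Z_J(e^{2\pi ij/M}).
 \label{eq:interp}
\end{equation}
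The second expression is an interpolation formula of the kind used in Ref.~\cite{CLVW}. It involves only phases, at the price of $M$ separate contractions.

\subsubsection*{Three-dimensional example}

Take SU(2) with the irreps of dimensions $1,\dots,K$. If $N_j$ is the number of ordered pairs of these irreps that couple to spin $j$, then $\chi_{\rm arm}=\sum_jN_j^2\asymp K^5$. For $K=3$ the $N_j$ are $3,4,4,2,1$, which reproduces the value $46$ of Ref.~\cite{YO}.

At small $K$, a useful faithful encoding simply opens the loop: $\gamma_a(r)=r$ on three sides, with a constant message on the fourth. For the plaquettes based at $n$ in the planes $12$, $23$ and $31$, we put the constant message on the links $(n,1)$, $(n,2)$ and $(n,3)$, respectively. Every bond then carries three spins, say $j_1\leq j_2\leq j_3$. The product $j_1\otimes j_4$ has at most $2j_1+1$ components, each of which occurs at most once in $j_2\otimes j_3$. For the retained spin $j_4=j_3-j_2+j_1$ there are exactly $2j_1+1$, and all occur. So $\hat m=2j_1+1$, and
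\begin{equation}
 \chi=\sum_{d_1,d_2,d_3=1}^K\min(d_1,d_2,d_3)=\frac{K^2(K+1)^2}{4}.
\end{equation}
For $K=3,4,8$ this is $36,100,1296$, compared with $\chi_{\rm arm}=46,158,3724$.

Opening the loop removes only one of the two excess powers of $K$. The tensor $T(t)$ removes both. With $b=\lceil\sqrt K\,\rceil$, its messages around a plaquette are $x-y$, $x$, $x+y$ and $y$. If sides 1 and 3 are parallel to the first axis of each of the planes $12$, $23$, $31$, every bond carries two messages with at most $b$ values and two with at most $2b-1$. Since $m\leq K$,
\begin{equation}
 \chi\leq K\,b^2(2b-1)^2=(4+o(1))K^3 .
\end{equation}

\subsection{The lower bound}
\label{sec:lower}

We now show that the exponent cannot be reduced, whatever variables a network is built from. Regard one direction as time, with extent $N_t$, and fix a spatial lattice with any number $V_s$ of sites. As in the usual transfer matrix construction \cite{Luscher}, the spatial plaquettes define the multiplication operator $\mathcal M=\prod_pw_J(P_p)$, and the temporal plaquettes define the kernel
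\begin{equation}
 \cK(U,U')=\int\prod_ndg_n\prod_{l=(n,n')}w_J\big(U_l\,g_{n'}\,U_l'^{-1}g_n^{-1}\big).
\end{equation}
The operator $\cK$ is the gauge projector followed by convolution with $w_J$ on each link. This convolution multiplies the matrix elements of $r$ by $f_r/d_r>0$ if $r\in R_J$, and by zero otherwise. Let $\cH$ be the space of gauge-invariant functions whose link representations lie in $R_J$, and let $\Pi$ project onto it. Then $\cK=\Pi\cK\Pi$ is invertible on $\cH$, and
\begin{equation}
 Z_J=\tr_{\cH}\cT^{N_t},\qquad\cT=\cK\,\Pi\mathcal M\Pi .
\end{equation}

The operator $\cT$ is invertible exactly when $\det_{\cH}(\Pi\mathcal M\Pi)\neq0$. This holds if $w_J>0$, which is true for all $J\geq J_0(\beta)$ because $w_J$ converges uniformly to $w>0$. Moreover, at any fixed $J$ the determinant is an entire function of $\beta$ equal to one at $\beta=0$, so its zeros are isolated. We assume from now on that $\beta$ is not such a zero.

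Consider any network that is periodic in time, with period $\tau$, and in which a time slice cuts bonds of total dimension $\chi^{V_s}$. Its value at $N_t=j\tau$ is $\tr X^j$ for a matrix $X$ of size $\chi^{V_s}$. Suppose that this equals $Z_J$ for all $j\geq1$. Agreement at large $N_t$ is enough, since $\tau$ may be replaced by a multiple.

By Newton's identities, the elementary symmetric function of degree $\dim\cH$ in the eigenvalues of a matrix is a fixed polynomial $E$ in the traces of its first $\dim\cH$ powers. For $\cT^\tau$ we have $E=\det\cT^\tau\neq0$, whereas $E=0$ for every smaller matrix. Hence
\begin{equation}
 \chi^{V_s}\geq\dim\cH .
 \label{eq:rank}
\end{equation}
Since $E$ is continuous, \eqref{eq:rank} also holds when the $Z_J$ are only limits along a family of networks of fixed bond dimension, as in \eqref{eq:interp}.

It remains to estimate $\dim\cH$ uniformly in $V_s$. By the Peter--Weyl theorem, $\dim\cH=\sum_{\{r_l\in R_J\}}\prod_nm_n$, where $m_n\geq0$ counts the invariants of the link representations meeting at $n$. Weighting each link by a number $0\leq a_{r_l}\leq1$ can only decrease the sum. Writing each $m_n$ as an integral of characters, we get
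\begin{equation}
 \dim\cH\geq\int\prod_ndg_n\prod_{l=(n,n')}\Phi(g_n,g_{n'}),\qquad
 \Phi(g,g')=\sum_{r\in R_J}a_r\,\tr_rg\;\overline{\tr_rg'} .
 \label{eq:dimH}
\end{equation}
We choose the weights so that the integrand is nonnegative, using a kernel of Fej\'er type:
\begin{equation}
 F(g)=\frac1S\Big|\sum_{r\in R_{J/2}}d_r\tr_rg\Big|^2=\sum_ra_rd_r\tr_rg,
 \qquad S=\sum_{r\in R_{J/2}}d_r^2\asymp J^D .
\end{equation}
The coefficients $a_r$ are nonnegative because $SF$ is a character, and they vanish outside $R_J$ by (a). They are at most one because $F\geq0$, $\int F=1$ and $|\tr_r|\leq d_r$. Schur orthogonality gives
\begin{equation}
 \Phi(g,g')=\int du\,F(g\,u\,g'^{-1}u^{-1})\geq0 .
\end{equation}
We may therefore restrict all $g_n$ in \eqref{eq:dimH} to $B_{1/(2J)}$. There, by (a), the element $gug'^{-1}u^{-1}$ is within $1/2$ of the identity in every $r\in R_{J/2}$. Its characters have real part at least $d_r/2$, and so $\Phi\geq S/4$. With $d-1$ spatial links per site,
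\begin{equation}
 \dim\cH\geq\Big[\mathrm{vol}(B_{1/(2J)})\,(S/4)^{d-1}\Big]^{V_s}\geq\big(cJ^{(d-2)D}\big)^{V_s}.
\end{equation}
Together with \eqref{eq:rank}, this proves the lower bound in \eqref{eq:main} and shows that \eqref{eq:border} is optimal up to a constant. The constant $c$ is independent of $V_s$, so the bound is not an effect of small lattices.

\subsection{Accuracy for the untruncated theory}
\label{sec:accuracy}

To relate $\chi$ to physical parameters, we need the cutoff required for a given accuracy. Truncation errors in Hamiltonian time evolution are studied in Refs.~\cite{CHHB,FT}. In the Euclidean theory, the difficulty is that $w_J$ can be negative at weak coupling. We avoid this by adding
\begin{equation}
 \Delta=\sum_{r\notin R_J}d_rf_r=1-\sum_{r\in R_J}d_rf_r
\end{equation}
to the coefficient of the trivial representation, which does not affect the bond dimension. Let $\tilde Z_J$ be the resulting partition function. Since $|w-w_J|\leq\Delta$, the new weight lies between $w$ and $w+2\Delta$. Expanding over sets $\mathcal S$ of plaquettes,
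\begin{equation}
 1\leq\frac{\tilde Z_J}{Z}\leq\sum_{\mathcal S}(2\Delta)^{|\mathcal S|}\Big\langle\prod_{p\in\mathcal S}w(P_p)^{-1}\Big\rangle ,
 \label{eq:ratio}
\end{equation}
with expectation values taken in the untruncated theory.

Assume that all lattice extents are even. The Wilson measure is reflection positive about planes through sites, so the chessboard estimate applies \cite{FILS}. We use it in the following form. Let $O\geq0$ be a function of the links of a unit hypercube that is invariant under its coordinate reflections, and let $O_n$ be its translates. Then, for any set $\mathcal C$ of hypercubes,
\begin{equation}
 \Big\langle\prod_{n\in\mathcal C}O_n\Big\rangle\leq\Big\langle\prod_{{\rm all}\ n}O_n\Big\rangle^{|\mathcal C|/V}.
\end{equation}
Each plaquette lies in $2^{d-2}$ hypercubes. We take $O=\prod_pw(P_p)^{-1/2^{d-2}}\geq1$, with the product over the plaquettes of the hypercube, so that the expectation value on the right is $1/Z$. Choosing for $\mathcal C$ the hypercubes that contain a plaquette of $\mathcal S$ bounds the expectation value in \eqref{eq:ratio} by $Z^{-2^{d-2}|\mathcal S|/V}$.

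If all links lie in $B_\rho$ with $\rho=(1+\beta)^{-1/2}$, then $N-\re\tr P\leq\frac N2\|P-1\|^2\leq8N\rho^2$. Hence $Z^{1/V}\geq c(1+\beta)^{-dD/2}$. Summing over $\mathcal S$, we obtain
\begin{equation}
 0\leq\frac1V\log\frac{\tilde Z_J}{Z}\leq\frac{N_p}{V}\log\Big(1+2\Delta Z^{-2^{d-2}/V}\Big)\leq C(1+\beta)^{2^{d-3}dD}\,\Delta .
 \label{eq:err}
\end{equation}

To bound $\Delta$, evaluate \eqref{eq:taylor} on the complexified torus at $e^{\xi H}$, where $0<\xi\leq1$ and $H$ is the Hermitian Cartan generator of unit norm along $\lambda_r$. All characters are positive there, and $\tr_re^{\xi H}\geq e^{\xi|\lambda_r|}$. Therefore
$f_re^{\xi|\lambda_r|}\leq e^{\beta N(\cosh\xi-1)}\leq e^{\beta N\xi^2}$, and by (b)
\begin{equation}
 \Delta\leq e^{\beta N\xi^2-\xi J/2}\sum_rd_re^{-\xi|\lambda_r|/2}\leq C\xi^{-\ell-n_+}e^{\beta N\xi^2-\xi J/2}.
\end{equation}
Given $0<\epsilon\leq1$, put $\eta=\log[(2+\beta)/\epsilon]$ and $\xi=\min(1,\sqrt{\eta/\beta})$. Then $\beta\xi^2\leq\eta$, $\xi^{-1}\leq e^\eta$ and $\eta\geq\log2$, so the right-hand side of \eqref{eq:err} is at most $e^{C\eta-\xi J/2}$. With a large enough constant, we conclude that
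\begin{equation}
 0\leq\frac1V\log\frac{\tilde Z_J}{Z}\leq\epsilon
 \qquad\text{for}\qquad J=C\big(\eta+\sqrt{\beta\eta}\,\big),
\end{equation}
at every coupling and on every even lattice. At fixed $\epsilon$ and weak coupling, a bond dimension $\beta^{(d-2)D/2+o(1)}$ therefore suffices. With the same cutoff, the armillary network is larger by a factor $\beta^{(d-1)\ell/2-o(1)}$.

\subsection{More general cases}

The contraction argument of section \ref{sec:tensor} did not use the values of $A$. It applies to any action made of finitely many shapes of Wilson loops of fixed length, even with complex expansion coefficients, as for a clover $\theta$ term. Each loop is encoded as in section \ref{sec:code} with its own $L$. If $q\geq3$ sides of loops lie on a link, the first two inequalities in \eqref{eq:m} and the bound \eqref{eq:sigma} give $\chi\leq J^{(q/2-1)D+o(1)}$. We do not claim that this is optimal beyond the plaquette action.

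Next, add fermions with $n_f$ spin-flavor components and the action
\begin{equation}
 \sum_n\bar\psi_n\psi_n-\kappa\sum_{n,\mu}\big(\bar\psi_n\Gamma_\mu U_{n,\mu}\psi_{n+\hat\mu}+\bar\psi_{n+\hat\mu}\Gamma'_\mu U^\dagger_{n,\mu}\psi_n\big),
\end{equation}
where the spin-flavor matrices $\Gamma_\mu,\Gamma'_\mu$ may include a chemical potential. In the exponential of a Grassmann bilinear, the coefficients are the minors of its matrix, that is, the matrix elements on the exterior algebra. The two hopping terms thus add to $W_{\br}$ one fixed representation of dimension $4^{n_fN}$, whose two indices are contracted with polynomials in the fields at the two ends of the link.

This representation preserves Grassmann parity, so the vectors in \eqref{eq:proj} can be chosen with definite parity. We insert an auxiliary Grassmann pair on each link with odd $\iota$ and integrate $\psi,\bar\psi$ site by site. As in Ref.~\cite{SBLW}, the result is a Grassmann network without color indices, here with bond index $(\br,\iota)$. The messages are bosonic, so \eqref{eq:T} applies with $\iota$ numbered separately for each parity. The bound \eqref{eq:m} grows by at most the factor $4^{n_fN}$. Hence \eqref{eq:upper} and \eqref{eq:border} hold with constants that depend also on $n_f$.

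The lower bound extends as well. With antiperiodic boundary conditions in time, a Grassmann network again has the value $\tr X^j$. The polynomial $E$ of section \ref{sec:lower}, evaluated on the partition functions with fermions, is entire in $(\beta,\kappa)$. At $\kappa=0$ it takes its pure gauge value, so it does not vanish identically. Outside its zero set, which has measure zero, \eqref{eq:rank} follows as before. In particular, the optimal exponent for four-dimensional lattice QCD at generic couplings is 16, at any chemical potential.

Finally, take $G=\mathrm U(N)$, with $D=N^2$ and $\ell=N$. There are only $\ell-1$ simple roots, so \eqref{eq:m} and our upper bounds gain one power of $J$. This power is necessary for a tensor that serves all lattice sizes. Indeed, for $V_s=1$ the integrand $\Phi(g,g)^{d-1}$ of \eqref{eq:dimH} is invariant under $g\to e^{i\alpha}g$. We can then integrate over $\mathrm U(1)\cdot B_{1/(2J)}$, which has volume $\asymp J^{1-D}$, and obtain $\chi\geq cJ^{(d-2)D+1}$.

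\section{Summary and discussion}
\label{sec:summary}

We have found the optimal exponent for the bond dimension of an exact tensor network of character-truncated gauge theory in every dimension $d\geq3$. For a semisimple group it is $(d-2)\dim G$, the number of transverse gluon states per site. The armillary network exceeds it by $(d-1)\operatorname{rank}G$, and the whole excess is due to the representation loops. At a given bond dimension, the number of representations that can be kept in three-dimensional SU(2) theory rises from order $\chi^{1/5}$ to $\chi^{1/3-o(1)}$.

These results are analytic and concern the initial network. The encoding \eqref{eq:code} pays off only at very large $K$, while at the cutoffs in current use the gain comes from opening the loops. The compression packs the nonzero entries of the armillary tensor into a smaller array, so it does not make them cheaper to compute. The lower bound concerns exact representations of $Z_J$ and their limits, and does not exclude smaller networks at a fixed accuracy. How the compressed tensors behave under truncated coarse-graining has to be studied numerically. It also remains open whether a single volume-independent exact tensor can avoid the factor $e^{C\sqrt{\log J}}$.

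\begin{thebibliography}{99}
\small
\bibitem{LN} M. Levin and C. P. Nave, Phys. Rev. Lett. 99 (2007) 120601.
\bibitem{Xie} Z. Y. Xie et al., Phys. Rev. B 86 (2012) 045139.
\bibitem{ATRG} D. Adachi, T. Okubo and S. Todo, Phys. Rev. B 102 (2020) 054432.
\bibitem{Akiyama} S. Akiyama, \emph{Renormalization group on tensor networks}, arXiv:2603.02741.
\bibitem{FKM} M. Fukuma, D. Kadoh and N. Matsumoto, PTEP 2021 (2021) 123B03.
\bibitem{KT} T. Kuwahara and A. Tsuchiya, PTEP 2022 (2022) 093B02.
\bibitem{Liu} Y. Liu et al., Phys. Rev. D 88 (2013) 056005.
\bibitem{Hirasawa} M. Hirasawa, A. Matsumoto, J. Nishimura and A. Yosprakob, JHEP 12 (2021) 011.
\bibitem{Y} A. Yosprakob, \emph{Reduced tensor network formulation for non-Abelian gauge theories in arbitrary dimensions}, arXiv:2311.02541.
\bibitem{OP} R. Oeckl and H. Pfeiffer, Nucl. Phys. B 598 (2001) 400.
\bibitem{YO} A. Yosprakob and K. Okunishi, PTEP 2025 (2025) 033B06, arXiv:2406.16763.
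\bibitem{GU} G. Gagliardi and W. Unger, \emph{A new dual representation for staggered lattice QCD}, arXiv:1911.08389.
\bibitem{SBLW} T. Samberger, J. Bloch, R. Lohmayer and T. Wettig, arXiv:2508.09891 and arXiv:2603.24487.
\bibitem{Gilt} M. Hauru, C. Delcamp and S. Mizera, Phys. Rev. B 97 (2018) 045111.
\bibitem{Dz} J. Dziarmaga, arXiv:2605.09385.
\bibitem{NS} K. Nakayama and M. Schneider, Phys. Rev. D 110 (2024) 094501.
\bibitem{Behrend} F. A. Behrend, Proc. Natl. Acad. Sci. USA 32 (1946) 331.
\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, Colloq. Math. Soc. J\'anos Bolyai 18 (1978) 939.
\bibitem{AES} N. Alon, K. Efremenko and B. Sudakov, \emph{Testing equality in communication graphs}, arXiv:1605.01658.
\bibitem{Strassen} V. Strassen, J. Reine Angew. Math. 375/376 (1987) 406.
\bibitem{VC} P. Vrana and M. Christandl, Commun. Math. Phys. 352 (2017) 621.
\bibitem{CLVW} M. Christandl, A. Lucia, P. Vrana and A. H. Werner, \emph{Tensor network representations from the geometry of entangled states}, arXiv:1809.08185.
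\bibitem{Knapp} A. W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser (2002).
\bibitem{PRV} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan, Ann. Math. 85 (1967) 383.
\bibitem{Luscher} M. L\"uscher, Commun. Math. Phys. 54 (1977) 283.
\bibitem{CHHB} A. N. Ciavarella, S. Hariprakash, J. C. Halimeh and C. W. Bauer, arXiv:2508.00061.
\bibitem{FT} D. Fang and Y. Tong, arXiv:2611.26720.
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. 62 (1978) 1.
\end{thebibliography}

\end{document}
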